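# Chiral anomaly level by level: Exact velocity statistics from the diffusive to the localized regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the chiral anomaly is shared among the individual energy levels of a disordered Weyl node. With $N$ flux quanta, the anomaly fixes the average velocity of the levels under a boundary twist, but the average does not tell how the anomaly competes with Anderson localization. In the standard quasi-one-dimensional model of the node, we obtain the whole velocity distribution exactly. The result holds for every $N\ge1$, any number of nonchiral channels, and any ratio of the length $L$ to the localization length $\xi$. Its Laplace transform is a finite sum of traces in a supersymmetric quantum mechanics with at most two components. We find in closed form the fraction of levels that move against the anomaly, which decays as $e^{-N(N+2)L/4\xi}$. For $L\gg\xi$ the distribution collapses onto the anomalous average. The remaining fluctuations are Gaussian, and are logarithmically enhanced for a single flux quantum.

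## I. Introduction

The charge of a single Weyl fermion is not conserved in parallel electric and magnetic fields [1]. In a clean crystal this anomaly has a simple spectral meaning. A magnetic flux of $N$ quanta produces $N$ chiral modes at each node, and the electric field pushes their levels through the Fermi energy [2]. The resulting charge imbalance underlies the negative magnetoresistance of Weyl semimetals [3].

Disorder mixes the chiral modes with all the others, so that no particular level can be called chiral. Lee, Pixley, and Sau [4] showed that the anomaly can still be read from the velocity $v=\partial E/\partial\phi$ of the levels under a boundary twist $\phi$. Using the Chern-Simons term of the nonlinear sigma model [5] in the zero-mode approximation, they found

$$\langle w\rangle=N,\qquad w\equiv 2\pi v/\Delta, \tag{1}$$

where $\Delta$ is the mean level spacing. They also pointed to the competition between the anomaly and localization as a problem for such a quantum description.

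Equation (1) cannot settle that problem. It expresses a topological spectral flow [6], and is equally compatible with a few fast levels among many immobile ones and with all levels moving together. The distinction requires the distribution of $w$. The zero-mode theory [4,7] leads one to expect a shifted Gaussian, but it applies only when the conductance $g=\xi/L$ is large.

Beyond that regime, exact results for wires with protected channels concern open or infinite systems. Their conductance has been studied with the scaling equation for transmission eigenvalues [8]. In the work closest to ours, Khalaf and Ostrovsky solved the one-dimensional sigma model with a topological term, obtaining the conductance, the transmission density, and the return probability [9,10]. Recent work has addressed the protection of two-node systems from localization [11]. For closed systems without an anomaly, velocities under a random perturbation [12] and the currents and curvatures of single-channel rings [13] have been computed. To our knowledge, the velocity distribution for $N\neq0$ has not been obtained beyond the zero mode.

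In this paper we compute it for all $L/\xi$. Once the model is specified, we use no saddle-point, gradient, or zero-mode approximation, and the number of channels need not be large. The main result is Eq. (13). It gives the exact fraction of levels that move against the anomaly, Eq. (19). It also shows that in a long ring Eq. (1) holds for almost every individual level, with the fluctuations given in Eq. (23).

Section II defines the model and relates level velocities to Bloch modes. Section III obtains the distribution, and Sec. IV extracts its consequences. We discuss the scope of the results in Sec. V. The longer calculations are given in three appendixes.

## II. Model

### A. Channel model for a Weyl node

Consider one Weyl node, with $N\geq1$ flux quanta along a ring of length $L$. At the Fermi energy there are $q$ left-moving channels and $p=q+N$ right-moving ones. We write $n=p+q$ and assume $q\geq1$, since for $q=0$ every level has $w=N$. The Hamiltonian is

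$$H=-iv_F\Sigma\,\partial_z+V(z),\qquad \Sigma=\mathrm{diag}(\mathbb 1_p,-\mathbb 1_q), \tag{2}$$

where $V$ is a Hermitian Gaussian white noise that treats all channels of a given direction alike. This is the isotropic wire model [14] from which Ref. [9] derives the sigma model of a Weyl node.

Forward scattering can be removed by a $z$-dependent rotation in $\mathcal K=U(p)\times U(q)$. The rotation preserves the distribution of the backscattering and leaves an independent matrix $U\in\mathcal K$ in the boundary condition. We take $U$ to be Haar distributed, which corresponds to a ring much longer than the forward-scattering mean free path.

With $t=z/4\xi$ and energies in units of $v_F/4\xi$, the model is

$$d\psi=iE\Sigma\psi\,dt+\begin{pmatrix}0&dY\\ dY^\dagger&0\end{pmatrix}\circ\psi,\qquad U\psi(\tau)=e^{i\phi}\psi(0),\qquad \tau=\frac{L}{4\xi}. \tag{3}$$

Here $\circ$ is the Stratonovich product, and the entries of the $p\times q$ matrix $Y$ are independent complex Brownian motions with $\langle|dY_{ab}|^2\rangle=4\,dt$. This normalization defines $\xi$ and agrees with Ref. [9]. For many channels, $g=1/4\tau$ is the Drude conductance.

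The same kind of rotation absorbs $E$ and $\phi$ into $U$, and moves $U$ to any point of the ring. The statistics below are therefore independent of $E$ and $\phi$, and are translation invariant.

### B. Level velocities and Bloch modes

The current $j=\psi^\dagger\Sigma\psi$ is independent of $t$. The Hellmann-Feynman theorem gives

$$v=j\Big/\int_0^\tau\psi^\dagger\psi\,dt. \tag{4}$$

To find $\Delta$, let $S(E)$ be the scattering matrix of the ring cut at $t=0$, and let $U_R,U_L$ be the blocks of $U$. A level occurs when $\mathrm{diag}(e^{-i\phi}U_R,e^{i\phi}U_L^{-1})S(E)$ has eigenvalue one. The $n$ eigenphases of this matrix have uniform mean density, and they advance with $E$ at the rate $\int\psi^\dagger\psi\,dt/|\psi(0)|^2$. The mean local density of states is therefore $n/2\pi$, and $\Delta=2\pi/n\tau$. Our object of study is the normalized distribution

$$P(w)=\Delta\Big\langle\sum_i\delta(E-E_i)\,\delta(w-w_i)\Big\rangle. \tag{5}$$

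Set $E=0$, and let $M(t)\in U(p,q)$ be the transfer matrix of Eq. (3). A level crosses this energy at twist $\phi$ when $T=UM(\tau)$ has the eigenvalue $e^{i\phi}$. We call the eigenvector a Bloch mode. No level can be flat in $\phi$, because $T$ has finitely many eigenvalues. Averaging Eq. (5) over $\phi$ thus gives

$$|w|P(w)=\Big\langle\sum_{\text{modes }a}\delta(w-w_a)\Big\rangle. \tag{6}$$

The matrix $T$ has a smooth density on $U(p,q)$, so its eigenvalues are almost surely simple. Those off the unit circle come in pairs $\zeta,1/\zeta^*$, and each pair spans a plane on which $\Sigma$ has signature $(1,1)$. These planes and the Bloch modes are mutually $\Sigma$-orthogonal. Every mode therefore has $j\ne0$, and the numbers $n_\pm$ of modes with either sign of $j$ obey $n_+-n_-=N$. This recovers Eq. (1).

We normalize each mode to $j=\pm1$ and write $\psi^\dagger\psi=\cosh2x_t$ with $x_t\ge0$. By Eqs. (4) and (6),

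$$Z_\pm(s)\equiv\int_0^\infty dw\,wP(\pm w)\,e^{-sn\tau/w}
=\Big\langle\sum_{\text{modes, }j=\pm1}e^{-s\int_0^\tau\cosh2x_t\,dt}\Big\rangle. \tag{7}$$

These are Laplace transforms in the variable $1/w$, so their values for $s>0$ determine $P$.

## III. Exact velocity distribution

### A. Counting the Bloch modes

A Bloch mode with $j>0$ is a fixed point of $T$ on the manifold of rays with positive current. The idea of counting fixed points by an alternating trace comes from the Lefschetz formula and its use in stochastic dynamics [15]. In general such a trace counts fixed points with signs. Here $T$ acts holomorphically, so every sign is positive and the trace gives the actual count.

Choose a right-moving basis vector $e_1$ and a left-moving one $e_0$. Let $E_{ab}$ denote matrix units, and put $a_x=\exp[x(E_{10}+E_{01})]$. Every ray with $j>0$ is represented by $\kappa a_xe_1$ with $\kappa\in\mathcal K$. The invariant measure is $J(x)dx$ times the normalized measure on the $\mathcal K$ orbit, where

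$$J=\sinh^{2q-1}x\,\cosh^{2p-1}x .$$

Let $\mathcal H=U(p-1,q)$ be the stabilizer of $e_1$, and let $\mathcal K'=U(p-1)\times U(q-1)$ be the subgroup of $\mathcal K$ that fixes $e_1$ and $e_0$. We decompose

$$M(t)\,a_{x_0}=\kappa_t\,a_{x_t}\,h_t,\qquad \kappa_t\in\mathcal K,\quad h_t\in\mathcal H. \tag{8}$$

The decomposition is unique up to $\mathcal K'$ when $x_t>0$.

The Kac-Rice formula [16] expresses a sum over fixed points as the integral of a delta function times the absolute Jacobian. It applies here because $T$ has a smooth density on a group that acts transitively. By isotropy, all starting points on a $\mathcal K$ orbit contribute equally.

The Haar matrix $U$ spreads the image of a ray uniformly over its orbit. The delta function therefore averages to $\delta(x_\tau-x_0)/J(x_0)$, which cancels the factor $J$ in the measure. Given that the ray is fixed, $U\kappa_\tau$ is a phase times a Haar element $k\in\mathcal K'$. The tangent map is then the complex matrix $kh_\tau$, of size $n-1$. Hence

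$$Z_+(s)=\int_0^\infty dx_0\Big\langle\delta(x_\tau-x_0)\,e^{-s\int_0^\tau\cosh2x_t\,dt}\int_{\mathcal K'}dk\,|\det(1-kh_\tau)|^2\Big\rangle. \tag{9}$$

For $Z_-$ the roles of right and left movers are exchanged.

### B. Supersymmetric quantum mechanics

We evaluate Eq. (9) in Appendix A. The answer is a sum over $\mu=N,N+2,\dots,n$. For each $\mu$, take two vectors $\mathbf p$ and $\mathbf q$ in the 1–3 plane, of lengths $p$ and $q$, whose sum has length $\mu$ and points along the third axis:

$$p_3=\tfrac12\Big(\mu+\frac{nN}{\mu}\Big),\qquad q_3=\tfrac12\Big(\mu-\frac{nN}{\mu}\Big),\qquad p_1=-q_1=\frac{\sqrt{(n^2-\mu^2)(\mu^2-N^2)}}{2\mu}. \tag{10}$$

With Pauli matrices $\boldsymbol\sigma$, define on the half line $x>0$

$$A_\mu=\partial_x-W_\mu,\qquad W_\mu=(\tfrac12+\mathbf q\cdot\boldsymbol\sigma)\coth x+(\tfrac12+\mathbf p\cdot\boldsymbol\sigma)\tanh x. \tag{11}$$

At the two extreme values of $\mu$ the matrix $W_\mu$ is diagonal. We keep only the component $\sigma_3=+1$ for $\mu=N$, and only $\sigma_3=-1$ for $\mu=n$. Direct multiplication gives

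$$A_\mu^\dagger A_\mu=D+(1+\mu\sigma_3)^2,\qquad D=-\partial_x^2+\frac{q^2-\frac14}{\sinh^2x}-\frac{p^2-\frac14}{\cosh^2x}, \tag{12a}$$

$$A_\mu A_\mu^\dagger=-\partial_x^2+(1+\mu\sigma_3)^2+\frac{(1+\mathbf q\cdot\boldsymbol\sigma)^2-\frac14}{\sinh^2x}-\frac{(1+\mathbf p\cdot\boldsymbol\sigma)^2-\frac14}{\cosh^2x}. \tag{12b}$$

Both operators carry the regular (Friedrichs) boundary condition at $x=0$. The residue of $W_\mu$ there has no eigenvalue in $(-\frac12,\frac12)$, so $A_\mu$ has a unique closed realization and the factorizations hold as operator identities.

Our main result is

$$\boxed{\,Z_\pm(s)=\sum_{\mu}\mu\;\mathrm{Tr}\Big[e^{-\tau(A_\mu A_\mu^\dagger+s\cosh2x)}-e^{-\tau(A_\mu^\dagger A_\mu+s\cosh2x)}\Big]\,} \tag{13}$$

for all $s>0$ and $\tau>0$. For $Z_+$ the operators are as written above. For $Z_-$ one exchanges $\mathbf p\leftrightarrow\mathbf q$ and $p\leftrightarrow q$ in Eqs. (11) and (12). Each trace is finite, because $s\cosh 2x$ is confining.

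### C. The anomaly as a zero-energy state

For positive current, $D$ has the nodeless solution $\sinh^{q+1/2}x\,\cosh^{1/2-p}x$ at energy $-(N-1)^2$, so $D\ge-(N-1)^2$. For negative current its potential is positive, so $D\geq0$. In both cases $A_\mu^\dagger A_\mu\ge4N$. The partner $A_\mu A_\mu^\dagger$ obeys the same bound apart from solutions of $A_\mu^\dagger\Psi=0$.

For such a solution with positive current, $\Xi=\sqrt{\sinh2x}\,\Psi$ satisfies

$$\Xi'=-(\mathbf q\coth x+\mathbf p\tanh x)\cdot\boldsymbol\sigma\;\Xi .$$

The possible behaviors are $x^{\pm q}$ at the origin and $e^{\pm\mu x}$ at infinity. Normalizability therefore forces $\Xi\to0$ at both ends.

If $\mu>N$, the vectors $\mathbf p$ and $\mathbf q$ are not antiparallel, so some vector $\mathbf e$ has a positive scalar product with both. Then

$$(\Xi^\dagger\,\mathbf e\cdot\boldsymbol\sigma\,\Xi)'=-2\,\mathbf e\cdot(\mathbf q\coth x+\mathbf p\tanh x)\,|\Xi|^2<0,$$

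which is incompatible with vanishing at both ends. The same argument applies to negative current.

For $\mu=N$ the equation is scalar. With negative current its solution diverges as $x^{-p-1/2}$ and is not normalizable. With positive current we obtain the only zero-energy state,

$$\Psi_0^2(x)\propto\frac{\sinh^{2q-1}x}{\cosh^{2p+1}x}. \tag{14}$$

It enters Eq. (13) with weight $N$, which is the spectral flow.

## IV. Competition between the anomaly and localization

### A. Levels that move against the anomaly

Let $\rho_\pm(x)$ be the mean density of Bloch modes with $j=\pm1$ and $x_0=x$. Setting $s=0$ and omitting the $x_0$ integral in the derivation of Eq. (13) gives

$$\rho_\pm(x)=\sum_\mu\mu\,\mathrm{tr}\big[e^{-\tau A_\mu A_\mu^\dagger}-e^{-\tau A_\mu^\dagger A_\mu}\big](x,x), \tag{15}$$

where tr is the matrix trace. Let $P_-=\int_{w<0}P(w)\,dw$ be the fraction of levels that move against the anomaly. By Eq. (6), it is the mean sum of $1/|w|=(n\tau)^{-1}\int\cosh2x_t\,dt$ over modes with negative current. Translation invariance then yields

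$$\langle n_-\rangle=\int_0^\infty\rho_-\,dx,\qquad P_-=\frac1n\int_0^\infty\cosh2x\;\rho_-\,dx. \tag{16}$$

As in index theorems on open spaces [17], the $\tau$ derivative of Eq. (15) is a total $x$ derivative. To see this, use $AA^\dagger e^{-\tau AA^\dagger}=Ae^{-\tau A^\dagger A}A^\dagger$ and expand in eigenfunctions $\Phi$ of $A^\dagger A$. By Eq. (12a), each $\Phi$ is a real eigenfunction $f(x)$ of $D$ times an eigenvector of $\sigma_3$, with eigenvalue $\epsilon=\pm1$. It contributes to $-\partial_\tau\rho$ in proportion to

$$|A\Phi|^2-\Phi\cdot A^\dagger A\Phi=\partial_x(\Phi\cdot A\Phi)=\partial_x\big(\tfrac12\partial_x-W_{\epsilon\epsilon}\big)f^2 .$$

Each value $\gamma=N+1,N+3,\dots,n-1$ of $\mu+\epsilon$ occurs twice. For these two terms Eq. (10) gives $\sum\mu=2\gamma$ and $\sum\mu W_{\epsilon\epsilon}=-2\gamma\coth2x$. With $K_\tau(x)=e^{-\tau D}(x,x)$, we find

$$-\partial_\tau\rho_\pm=\Theta(\tau)\,\partial_x(\partial_x+2\coth2x)K_\tau,\qquad \Theta(\tau)=\sum_\gamma\gamma\,e^{-\gamma^2\tau}. \tag{17}$$

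Both integrals in Eq. (16) now reduce to boundary terms at $x=\infty$, which we evaluate in Appendix B. The first gives

$$\langle n_-\rangle=\sum_\gamma\mathrm{erfc}(\gamma\sqrt\tau),\qquad \langle|w|\rangle=N+2\langle n_-\rangle. \tag{18}$$

The second gives

$$\boxed{\,P_-=N\sum_{\gamma=N+1,N+3,\dots}^{n-1}\frac{\gamma\,e^{-(\gamma^2-1)\tau}\,\mathrm{erf}\sqrt\tau+\mathrm{erfc}(\gamma\sqrt\tau)}{\gamma^2-1}\,}. \tag{19}$$

The number of channels enters only through the upper limit. For $q\to\infty$ the sums converge to functions of $N$ and $L/\xi$ alone. We now examine three limits.

*Ballistic ring.* At $\tau=0$ the sum in Eq. (19) telescopes to $q/n$, the fraction of left movers. Since $\sum\gamma=pq$, Eq. (18) gives $\langle n_-\rangle\simeq q-2pq\sqrt{\tau/\pi}$. This can be checked independently. A right mover and a left mover open a gap when their phases differ by less than $2|Y_{ab}(\tau)|$, which has probability $2\sqrt{\tau/\pi}$ for each of the $pq$ pairs.

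*Diffusive ring.* Take $q\to\infty$ and then $\tau\to0$ at fixed $N\sqrt\tau$. The sums become integrals, with

$$P_-\to\tfrac12\mathrm{erfc}(N\sqrt\tau),\qquad \langle n_-\rangle\simeq\tfrac12\int_N^\infty\mathrm{erfc}(\gamma\sqrt\tau)\,d\gamma .$$

These are the values for a Gaussian of mean $N$ and variance $2g$, in agreement with the zero-mode picture. When $g\gg N^2$, nearly half of the levels move against the anomaly.

*Long ring.* For $\tau\gg1$ the first term dominates:

$$P_-\simeq\frac{N+1}{N+2}\,e^{-N(N+2)L/4\xi}. \tag{20}$$

The backward flow $\langle n_-\rangle$ decays faster, with exponent $(N+1)^2L/4\xi$. The remaining backward levels are thus exponentially slow as well as exponentially rare. Equation (18) also bounds the probability that any level crosses a given energy backward during a full cycle of $\phi$.

### B. Collapse of the distribution in a long ring

We now fix $p$ and $q$ and let $\tau\to\infty$. Let $\lambda(s)$ be the lowest eigenvalue of $A_NA_N^\dagger+s\cosh2x$ for positive current. By Sec. III C and the min-max principle, every other eigenvalue in Eq. (13) is at least $4N$.

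At $\tau=1$ each trace is $O(\ln s^{-1})$ for small $s$. Indeed, the potentials in Eq. (12) are bounded below by $-1/4x^2$ minus a constant, so their heat kernels have bounded diagonals, and the Golden-Thompson inequality gives the estimate. Hence for $\tau\ge1$ and small $s$,

$$Z_+(s)=Ne^{-\tau\lambda(s)}+O\big(e^{-4N\tau}\ln s^{-1}\big). \tag{21}$$

Appendix C shows that, as $s\to0$,

$$\lambda(s)=\frac nN\,s-pq\,s^2\,[1+o(1)]\times\begin{cases}\dfrac1{N^3(N-1)},&N\ge2,\\[2mm] \ln(1/s),&N=1.\end{cases} \tag{22}$$

Let $b^2=2pq\tau/[N^3(N-1)]$ for $N\ge2$, and $b^2=pq\,\tau\ln\tau$ for $N=1$. Consider

$$X=\frac{n\tau}{b}\Big(\frac1w-\frac1N\Big)$$

under the measure $wP(w)\,dw/N$ on $w>0$. The mass of this measure tends to one by Eq. (18). For every $\theta>0$, Eqs. (21) and (22) show that the Laplace transform of $X$ satisfies

$$N^{-1}e^{\theta n\tau/Nb}\,Z_+(\theta/b)\longrightarrow e^{\theta^2/2}.$$

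Convergence of Laplace transforms on an open interval, even one that excludes the origin, implies convergence in distribution [18]. So $X$ tends to a standard Gaussian. In particular $w\to N$, and the weight $w/N$ tends to one. Since $P$ is normalized, the same limit law holds under $P$.

We conclude that $(w-N)/\sigma_w$ converges in distribution to a standard Gaussian, where

$$\boxed{\,\sigma_w^2=\frac{4pq}{n^2}\;\frac{2\xi}{L}\times\begin{cases}\dfrac{N}{N-1},&N\ge2,\\[2mm] \dfrac12\ln\dfrac L\xi,&N=1.\end{cases}} \tag{23}$$

Thus all but a vanishing fraction of the levels move with the velocity $N\Delta/2\pi$. For many channels $4pq/n^2\to1$. Relative to the diffusive expression $2g$, localization then multiplies the squared width by $N/(N-1)$, or by a logarithm for one flux quantum.

The logarithm has a simple origin. In a long ring $\rho_+\to N\Psi_0^2$. By Eq. (14), the local intensity of a Bloch mode then exceeds $I$ with probability proportional to $I^{-N-1}$, so its variance diverges logarithmically at $N=1$. These intensity peaks can be viewed as states that would have been localized but hybridize with the chiral modes. A related power law governs the return probability found in Ref. [10].

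## V. Discussion

We have extended the average level velocity of Ref. [4] to the full distribution, and from the zero-mode regime to rings of any length. In a good conductor with $g\gg N^2$, the anomaly is a small bias in a broad distribution. When localization becomes strong, the spectrum does not separate into $N$ mobile branches and a background of immobile levels. Instead the backward levels disappear exponentially, and the spectral flow is shared equally among the others.

The distribution also helps with a limitation of the average. For two uncoupled nodes of opposite chirality the average velocity vanishes. Their combined distribution is $[P(w)+P(-w)]/2$, with $\Delta$ the spacing per node. In a long ring it has two sharp peaks at $w=\pm N$, so the anomaly can be read off without assigning levels to nodes.

Our results are exact for the model of Eq. (3). Applying them to a Weyl semimetal requires the usual quasi-one-dimensional assumptions, namely complete transverse mixing and negligible internode scattering. The model does not contain the three-dimensional rare regions at the Weyl point. We have also not inverted Eq. (13) in closed form at general $L/\xi$, where it reduces the problem to the spectra of explicit ordinary differential operators. Including internode scattering is the natural next step.

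## Appendix A: Derivation of the trace formula

### 1. Diffusion in the moving frame

Let $r$ label the $p-1$ right movers other than $e_1$, and $l$ the $q-1$ left movers other than $e_0$. We regard the $E_{ab}$ as derivatives on the group, and define

$$S_{ab}=2(E_{ab}E_{ba}+E_{ba}E_{ab}).$$

For opposite directions, $S_{ab}$ is the sum of the squares of the two real generators that couple $a$ and $b$. For equal directions it is minus that sum.

The generator $\mathcal L$ of Eq. (3) at $E=0$ is the sum of $S_{ab}$ over all right-left pairs. On functions invariant under left multiplication by $\mathcal K$, it equals the Casimir operator $2\sum_{a,b}E_{ab}E_{ba}$. Since this operator is central, we may let it act between $a_x$ and $h$ in Eq. (8).

In that position $E_{10}+E_{01}$ acts as $\partial_x$. A product gives zero if its leftmost factor is $a_x^{-1}Qa_x$, with $Q$ a generator of $\mathcal K$. Writing $\equiv$ for equality up to such terms, we have

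$$\begin{aligned}
&E_{1l}\equiv\coth x\,E_{0l},&&E_{l1}\equiv-\coth x\,E_{l0},\\
&E_{1r}\equiv\tanh x\,E_{0r},&&E_{r1}\equiv-\tanh x\,E_{r0},\\
&E_{11}\equiv-E_{00},&&E_{10}-E_{01}\equiv-\coth2x\,(E_{11}-E_{00}).
\end{aligned}$$

We apply these relations twice, with one commutation in between. For example,

$$E_{1l}E_{l1}\equiv\coth x\,(E_{l1}E_{0l}+E_{01})\equiv-\coth^2x\,E_{l0}E_{0l}+\coth x\,E_{01}.$$

In this way,

$$\begin{aligned}
S_{1l}&\equiv-\coth^2x\,S_{0l}+2\coth x\,\partial_x,\\
S_{1r}&\equiv-\tanh^2x\,S_{0r}+2\tanh x\,\partial_x,\\
S_{10}+2E_{11}^2+2E_{00}^2&\equiv\partial_x^2+2\coth2x\,\partial_x-4E_{00}^2/\sinh^22x .
\end{aligned}$$

The generators of $\mathcal K'$ give zero. Summing all terms,

$$\mathcal L=\partial_x^2+\frac{J'}J\partial_x+\mathcal V(x),\qquad \mathcal V=C_0+\frac{C_R}{\cosh^2x}-\frac{C_L}{\sinh^2x}, \tag{A1}$$

where

$$C_0=\sum_{r,l}S_{rl},\qquad C_R=E_{00}^2+\sum_rS_{0r},\qquad C_L=E_{00}^2+\sum_lS_{0l}.$$

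Thus $x_t$ is an autonomous diffusion. It never reaches zero, because $2q-1\ge1$. The operator $\mathcal V$ commutes with $\mathcal K'$, and is a sum of squares of real generators of $\mathcal H$ with nonnegative coefficients. Given the path $x_t$, we may therefore take $h_t$ to solve a linear stochastic equation with independent noise and bounded coefficients. In any finite-dimensional representation, its conditional mean is the time-ordered exponential of $\int\mathcal V(x_t)\,dt$.

The integral over $k$ in Eq. (9) projects onto vectors invariant under $\mathcal K'$, which we call invariants. By the Feynman-Kac formula, each character in the expansion of $|\det(1-kh_\tau)|^2$ contributes $\mathrm{Tr}\,e^{-\tau(\mathsf H+s\cosh2x)}$. Here $\mathsf H=-J^{1/2}\mathcal LJ^{-1/2}$ acts on functions with values in the invariants:

$$\mathsf H=-\partial_x^2+(n-1)^2-C_0+\frac{(q-1)^2+C_L-\frac14}{\sinh^2x}-\frac{(p-1)^2+C_R-\frac14}{\cosh^2x}. \tag{A2}$$

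### 2. Character expansion

Let $[\alpha,\beta]$, with $\alpha+\beta\le m$, be the representation of $GL(m)$ with highest weight $(1^\alpha,0,\dots,0,(-1)^\beta)$. We use three standard facts [19].

1. The Casimir $\sum E_{ab}E_{ba}$ equals $\alpha(m+1-\alpha)+\beta(m+1-\beta)$.
2. Products of an exterior power and a dual exterior power contain only these representations. The representation $[\alpha,\beta]$ occurs once in $\Lambda^{\alpha+i}\otimes(\Lambda^{\beta+i})^*$ for each $0\le i\le m-\alpha-\beta$, and in no other such product.
3. Under $GL(m-1)\times GL(1)$, it splits into those $[\alpha-\eta,\beta-\eta']$ with $\eta,\eta'\in\{0,1\}$ that exist. Each occurs once, with $GL(1)$ charge $\eta-\eta'$.

Since $h^\dagger$ is similar to $h^{-1}$, fact 2 with $m=n-1$ gives

$$|\det(1-h)|^2=\sum_{\alpha+\beta\le n-1}(-1)^{\alpha+\beta}(n-\alpha-\beta)\,\chi_{[\alpha,\beta]}(h). \tag{A3}$$

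We next find the invariants. For $GL(n-2)$, the product $\Lambda^d\otimes(\Lambda^{d'})^*$ has invariants only if $d=d'$. For $2d\le n-2$ it has $\min(d,q-1)+1$ of them, one for each way of dividing $d$ between right and left movers. Subtracting the count for $d-1$ shows that $[d,d]$ has one invariant if $d\le q-1$, and none otherwise. On this vector fact 1 gives

$$C_0=4d(n-1-d),\qquad (n-1)^2-C_0=(n-1-2d)^2. \tag{A4}$$

By fact 3, the only terms of Eq. (A3) that survive are the odd sectors $[c,c-1]$ and $[c-1,c]$ with $1\le c\le q$, and the even sectors $[c,c]$ with $0\le c\le q$.

On invariants, $C_R+E_{00}^2$ is twice the Casimir of the group $GL(p)$ acting on the indices $0$ and $r$. By fact 3, only $[0,0]$, $[1,1]$, $[1,0]$, and $[0,1]$ contain a vector fixed by $GL(p-1)$. Hence $C_R=2p-1$ when $E_{00}=\pm1$, and its eigenvalues lie in $\{0,4p\}$ when $E_{00}=0$. The same holds for $C_L$ with $q$ in place of $p$.

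*Odd sectors.* There is one invariant, with $d=c-1$ and $E_{00}=\pm1$. Equation (A2) becomes $D+\gamma^2$ with $\gamma=n+1-2c$. The two sectors together have weight $-2\gamma$ in Eq. (A3). Splitting $2\gamma=(\gamma-1)+(\gamma+1)$ and using Eq. (12a) gives the negative terms of Eq. (13).

*Even sectors.* The weight is $\mu=n-2c$, and $E_{00}=0$. For $1\le c\le q-1$ there are two invariants, $d=c-1$ and $d=c$, which we label $\sigma_3=+1$ and $-1$. Equation (A4) gives $(n-1)^2-C_0=(1+\mu\sigma_3)^2$. The Casimir of $GL(n-1)$ gives $C_0+C_R+C_L=4c(n-c)$, so

$$C_R+C_L=2(n+\mu\sigma_3). \tag{A5}$$

The matrices $C_R$ and $C_L$ are Hermitian in the inner product invariant under the compact group $U(n-1)$. They are therefore $4p$ and $4q$ times orthogonal projectors. The trace of Eq. (A5) is $4(p+q)$, and $p\ne q$, so both projectors have rank one. We can thus write

$$C_R=2(p+\mathbf p\cdot\boldsymbol\sigma),\qquad C_L=2(q+\mathbf q\cdot\boldsymbol\sigma),\qquad |\mathbf p|=p,\quad|\mathbf q|=q.$$

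Equation (A5) states that $\mathbf p+\mathbf q=(0,0,\mu)$. After a rotation about the third axis this is Eq. (10), and Eq. (A2) becomes Eq. (12b).

For $c=0$, only $\sigma_3=-1$ is present and $C_R=C_L=0$. For $c=q$, only $\sigma_3=+1$ is present, and Eq. (A5) forces $C_R=4p$ and $C_L=0$. These are the endpoint rules stated after Eq. (11), which completes the derivation for $Z_+$.

For $Z_-$, the group $\mathcal K'$ and the list of sectors are unchanged. The only difference is that $p$ and $q$ exchange places in the $\sinh$ and $\cosh$ terms.

## Appendix B: Boundary terms

We consider negative current. By Sec. III C there is no zero-energy state, so $\rho_-\to0$ as $\tau\to\infty$. Equation (17) then integrates to

$$\rho_-=\partial_x(\partial_x+2\coth2x)G,\qquad G(x)=\int_\tau^\infty\Theta(t)K_t(x)\,dt .$$

The potential $V_D$ of $D$ is positive. Hence $K_t$ is bounded by the free Dirichlet kernel, and $G\to0$ as $x\to0$. This fixes the integration constants in

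$$(G\sinh2x)'=\sinh2x\int_0^x\rho_-\,dy,\qquad (G\tanh2x)'=\frac{\sinh2x}{\cosh^22x}\int_0^x\cosh2y\,\rho_-\,dy .$$

If $G=G_0+G_1e^{-2x}+o(e^{-2x})$ at large $x$, integrating these identities and using Eq. (16) gives

$$\langle n_-\rangle=2G_0,\qquad P_-=-G_1/n. \tag{B1}$$

To obtain the expansion, let $\beta_u$ be a Brownian bridge on $[0,t]$ with variance $2u(t-u)/t$. Then $\sqrt{4\pi t}\,K_t(x)$ is the mean of $\exp[-\int_0^tV_D(x+\beta_u)\,du]$, with paths that reach the origin given zero weight. At large $x$ we have $V_D\simeq4nNe^{-2x}$, and

$$\int_0^t\langle e^{-2\beta_u}\rangle\,du=\int_0^te^{4u(t-u)/t}\,du=\frac{\sqrt{\pi t}}2\,e^t\,\mathrm{erf}\sqrt t .$$

The path $x+\beta_u$ descends below $1$ with probability $e^{-(x-1)^2/t}$. This is $o(e^{-2x})$ at fixed $t$, and is always at most $e^{t-2(x-1)}$. On all other paths $V_D(y)\le Ce^{-2y}$. Dominated convergence therefore gives

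$$K_t(x)=\frac1{\sqrt{4\pi t}}-nN\,e^t\,\mathrm{erf}\sqrt t\;e^{-2x}+o(e^{-2x}).$$

The same estimates give the uniform bound $0\le1-\sqrt{4\pi t}\,K_t\le C(1+t)e^{t-2x}$ for $x>1$. Since $\Theta(t)=O(e^{-4t})$, we may integrate the expansion over $t$. Equation (B1) becomes

$$\langle n_-\rangle=\int_\tau^\infty\frac{\Theta(t)}{\sqrt{\pi t}}\,dt,\qquad P_-=N\int_\tau^\infty\Theta(t)\,e^t\,\mathrm{erf}\sqrt t\;dt .$$

The first integral is Eq. (18). One integration by parts turns the second into Eq. (19).

## Appendix C: Lowest eigenvalue at small $s$

In the variable $I=\cosh2x$, the probability measure $\Psi_0^2\,dx$ has density

$$\varpi(I)\propto(I-1)^{q-1}(I+1)^{-p-1}.$$

We denote averages with this density by an overline. Beta integrals give the mean $\bar I=n/N$ and, for $N\geq2$, the variance $4pq/[N^2(N-1)]$.

Conjugation by $\Psi_0$ turns $-A_NA_N^\dagger$ into

$$\mathcal G=4(I^2-1)\partial_I^2+4(n-NI)\partial_I=\varpi^{-1}\partial_I\,a\,\partial_I,\qquad a=4(I^2-1)\varpi .$$

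Write the perturbed ground state as $u\Psi_0$, with $u>0$ and $\bar u=1$. It satisfies $\mathcal Gu=(sI-\lambda)u$, and $u$ decays faster than any power of $I$. The variational principle gives $0<\lambda\le s\bar I$.

The function $\delta I=I-\bar I$ obeys $\mathcal G\,\delta I=-4N\,\delta I$. Averaging the eigenvalue equation against $1$ and against $\delta I$ gives $\lambda=s\,\overline{Iu}$ and $(4N-\lambda)\,\overline{\delta I\,u}=-s\,\overline{I\,\delta I\,u}$. Together these yield the exact identity

$$\lambda=s\bar I-\frac{s^2\;\overline{I\,\delta I\,u}}{4N-\lambda}. \tag{C1}$$

To control $u$, we integrate the eigenvalue equation from either end:

$$-a\,u'(I)=\int_1^I(\lambda-sy)\,\varpi u\,dy=\int_I^\infty(sy-\lambda)\,\varpi u\,dy .$$

The first form for $I\le\lambda/s$ and the second for $I\geq\lambda/s$ show that $u'\le0$. Now use the first form for $I\le2$, where $a$ is of order $(I-1)^q$, and the second for $I\ge2$, where $a$ is of order $I^{-N}$. This gives $|u'|\le Cs\,u(1)$ everywhere. Together with $\bar u=1$, it follows that

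$$u=1+O(sI),\qquad 0<u\le1+O(s). \tag{C2}$$

For $N\ge2$, dominated convergence shows that $\overline{I\,\delta I\,u}$ tends to the variance of $I$. Equation (C1) then gives the first line of Eq. (22).

For $N=1$, we have $\varpi=4pq\,I^{-3}+O(I^{-4})$. By Eq. (C2), the region $I<1/s$ contributes $4pq\ln(1/s)+O(1)$ to $\overline{I\,\delta I\,u}$. The region $I>1/s$ contributes at most

$$s\,\overline{I^3u}=\lambda\,\overline{I^2u}+8\,\overline{(nI-1)u},$$

where we used $\mathcal GI^2=8(nI-1)$. The right-hand side is $O(1)$, because $\overline{Iu}=\lambda/s\le n$ and because Eq. (C1) with $\lambda>0$ implies $s\,\overline{I^2u}=O(1)$. Hence

$$\lambda=ns-pq\,s^2\ln(1/s)+O(s^2),$$

which is the second line of Eq. (22).
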